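# A short proof of the Vlasov hierarchy for the Husimi functions of large fermionic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Lee and Liew proved that the Husimi functions of $N$ fermions with $\hbar=N^{-1/3}$ converge, along a subsequence and weakly in $L^1$, to a solution of the Vlasov hierarchy. We give a two-page proof under weaker hypotheses. It uses one Plancherel identity, one commutator and one cutoff, and it needs no energy or moment estimates. In a separate section we extend the theorem to the Coulomb potential without cutoff.

## 1. Introduction

### 1.1. The theorem

Let $\hbar=N^{-1/3}$, let $\psi_N\in L^2(\mathbb R^{3N})$ be antisymmetric with norm one, and let $\psi_{N,t}=e^{-itH_N/\hbar}\psi_N$, where
$$
H_N=-\frac{\hbar^2}{2}\Delta+U,\qquad U=\frac1N\sum_{j<l}V(x_j-x_l).
$$
Fix $f\in L^2(\mathbb R^3)$ with $\|f\|_2=1$. For $z=(q,p)\in\mathbb R^6$ put
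$$
f_z(x)=\hbar^{-3/4}f\Big(\frac{x-q}{\sqrt\hbar}\Big)e^{ip\cdot x/\hbar}.
$$
The annihilation operator acts on antisymmetric functions of $n$ variables by $c(g)\Phi=\sqrt n\int\overline{g(x)}\,\Phi(x,\cdot)\,dx$. The anticommutation relations give the *Pauli bound* $\|c(g)\|\le\|g\|_2$. The $k$-particle Husimi function is
$$
m^{(k)}_{N,t}(z_1,\dots,z_k)=\|c(f_{z_k})\cdots c(f_{z_1})\psi_{N,t}\|^2\in[0,1].
$$

**Theorem 1.** *Let $V\in C^1(\mathbb R^3)$ be real, even and bounded, with $\nabla V$ bounded and uniformly continuous. Suppose that $(m^{(1)}_{N,0})_N$ is tight, that is, $\sup_N\int_{|z|>R}m^{(1)}_{N,0}\to0$ as $R\to\infty$.*

*Then there is one subsequence along which $m^{(k)}_{N,t}\rightharpoonup m^{(k)}_t$ weakly in $L^1(\mathbb R^{6k})$ for every $k\ge1$ and every $t\ge0$. The limits solve the Vlasov hierarchy*
$$
\partial_tm^{(k)}_t+\sum_{j=1}^kp_j\cdot\nabla_{q_j}m^{(k)}_t
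=\frac1{(2\pi)^3}\sum_{j=1}^k\nabla_{p_j}\cdot\int\nabla V(q_j-q_{k+1})\,m^{(k+1)}_t\,dz_{k+1}
\tag{1}
$$
*in the sense of distributions, with initial data $m_0^{(k)}$.*

The main theorem of Chen, Lee and Liew [1, Theorem 1.1] is the special case in which $f\in W^{1,\infty}$ is real and compactly supported, $V\in W^{2,\infty}$, and
$$
\sup_N\int(|q|+|p|^2)\,m^{(1)}_{N,0}\,dq\,dp<\infty. \tag{2}
$$
Condition (2) implies tightness by Markov's inequality.

### 1.2. Previous work

The combined limit goes back to Narnhofer and Sewell [2] for analytic potentials and to Spohn [3] for a class of twice differentiable ones. They follow expectations of Weyl operators, whose hierarchy is written with the Fourier transform of $V$. Passing from there to Husimi functions takes a further comparison with Wigner functions, such as that of Fournais, Lewin and Solovej [4]. Golse and Paul [5] obtain convergence rates for $V\in C^{1,1}$ when the initial state is close to a classical product state. Theorem 1 allows arbitrary correlations.

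The proof in [1] derives an exact equation for $m^{(k)}_{N,t}$ and estimates its remainders. Some of these estimates were improved in [6], and the method was extended to several species in [7]. The most recent version we know is that of Chen and Stegmüller [8], which includes magnetic fields. It has the same three stages as [1]: an exact hierarchy, remainder bounds of order $\hbar^{1/2-}$, and propagation of energy and moments.

### 1.3. What is new

Section 2 is the entire proof of Theorem 1. We never differentiate the Husimi function. Instead we differentiate the expectation of $a(X)b(P)$, a function of the positions times a function of the momenta. The first factor commutes with the potential energy and the second with the kinetic energy. The resulting errors are small in operator norm, uniformly in the number of particles, so no information about the state is needed. This removes all three stages.

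| In [1] | Here |
|---|---|
| Exact hierarchy in Fock space, with three families of remainders (Props. 2.1–2.2, §3.1) | One commutator (Lemma 4) |
| Localized number operators and oscillatory integrals (Lemmas 2.4–2.5, Props. 2.4–2.6, §3.2) | One Plancherel identity (Lemma 3) |
| Propagation of kinetic energy and moments (Lemma 2.6, Prop. 2.3) | One test function in the approximate equation |

Differentiating a test observable, and writing its commutator with the potential as a difference quotient, are standard in the theory of semiclassical measures of Gérard [9] and Lions and Paul [10]. Lemma 3 is an elementary form of the principle that Husimi and Wigner functions have the same limits [4, 10]. As in [1], compactness comes from the Pauli bound and the Dunford–Pettis theorem. Our contribution is the reduction of the whole many-body theorem to these two short lemmas.

The simpler proof also reaches the Coulomb case, which was left open in [1, Remark 1.6].

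**Theorem 2.** *Let $V(x)=\kappa/|x|$ with $\kappa\in\mathbb R$. If $(m^{(1)}_{N,0})_N$ is tight and $\sup_N\|\hbar\nabla_{x_1}\psi_N\|<\infty$, then the conclusion of Theorem 1 holds. For $f\in H^1$, both hypotheses follow from (2).*

To our knowledge this is new. Earlier many-body results for singular potentials use a cutoff [11], weaker singularities or short time scales [12], monokinetic data [13], or a regularity assumption on the Hartree–Fock evolution [14]. Those results identify the limit, whereas Theorem 2 concerns the hierarchy only. We make no uniqueness claim in the Coulomb case.

## 2. Proof of Theorem 1

### 2.1. Notation

Fix $k$ and write $x=(x_1,\dots,x_k)$ and $y=(x_{k+1},\dots,x_N)$. Let $X=(X_1,\dots,X_k)$ be multiplication by $x$, and let $P=(P_1,\dots,P_k)=-i\hbar\nabla_x$. Thus
$$
(e^{i\eta\cdot P}\psi)(x,y)=\psi(x+\hbar\eta,y).
$$
Throughout, $\psi$ is an antisymmetric unit vector and $\langle A\rangle_\psi=\langle\psi,A\psi\rangle$. We write $\langle A\rangle_t$ when $\psi=\psi_{N,t}$. The symbol $o(1)$ denotes a quantity that tends to zero as $N\to\infty$, **uniformly in $\psi$**, for fixed $k$ and fixed test functions.

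With $F=f^{\otimes k}$ and $F_\hbar(x)=\hbar^{-3k/4}F(x/\sqrt\hbar)$, define for $q,p\in\mathbb R^{3k}$
$$
\mu^{(k)}_\psi(q,p)=(2\pi\hbar)^{-3k}\int\Big|\int e^{-ip\cdot x/\hbar}\,\overline{F_\hbar(x-q)}\,\psi(x,y)\,dx\Big|^2dy .
$$
By Plancherel's theorem these are probability densities, and $\mu^{(k)}_\psi$ is a marginal of $\mu^{(k+1)}_\psi$. They are symmetric in the particles. For $\psi=\psi_{N,t}$ we write $\mu^{(k)}_{N,t}$. Since $N\hbar^3=1$,
$$
m^{(k)}_{N,t}=\frac{N!}{(N-k)!\,N^k}\,(2\pi)^{3k}\mu^{(k)}_{N,t}.
$$
The fraction tends to $1$. So we may work with $\mu^{(k)}_{N,t}$, and $0\le\mu^{(k)}_{N,t}\le C_k$.

For $\varphi\in C_c^\infty(\mathbb R^{6k})$, define a bounded function on $\mathbb R^{6(k+1)}$ by
$$
L\varphi=\sum_{j=1}^k\big(p_j\cdot\nabla_{q_j}\varphi-\nabla V(q_j-q_{k+1})\cdot\nabla_{p_j}\varphi\big).
$$

### 2.2. The Plancherel identity

**Lemma 3.** *Let $a$ be bounded and uniformly continuous on $\mathbb R^{3k}$. Let $b(p)=\int e^{i\eta\cdot p}\,d\nu(\eta)$, where $\nu$ is a finite complex measure on $\mathbb R^{3k}$. Then*
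$$
\int a(q)b(p)\,\mu^{(k)}_\psi=\langle a(X)b(P)\rangle_\psi+o(1).
$$

*Proof.* For $u\in L^2(\mathbb R^{3k})$, Plancherel's theorem gives
$$
(2\pi\hbar)^{-3k}\int e^{i\eta\cdot p}\Big|\int e^{-ip\cdot x/\hbar}u(x)\,dx\Big|^2dp=\int\overline{u(x)}\,u(x+\hbar\eta)\,dx.
$$
Take $u(x)=\overline{F_\hbar(x-q)}\,\psi(x,y)$, multiply by $a(q)$, and integrate in $q$ and $y$. Substituting $q=x-\sqrt\hbar\,w$, we get
$$
\int a(q)e^{i\eta\cdot p}\mu^{(k)}_\psi=\langle a_\eta(X)e^{i\eta\cdot P}\rangle_\psi,
\qquad
a_\eta(x)=\int a(x-\sqrt\hbar\,w)F(w)\overline{F(w+\sqrt\hbar\,\eta)}\,dw. \tag{3}
$$
Since $\|F\|_2=1$, the Cauchy–Schwarz inequality gives
$$
\|a_\eta-a\|_\infty\le\|a\|_\infty\|F(\cdot+\sqrt\hbar\,\eta)-F\|_2+\int\|a(\cdot-\sqrt\hbar\,w)-a\|_\infty|F(w)|^2\,dw. \tag{4}
$$
The right side is at most $4\|a\|_\infty$ and tends to zero for each $\eta$. Integrate (3) against $d\nu(\eta)$ and use dominated convergence. ∎

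### 2.3. The commutator

**Lemma 4.** *Let $a,b\in C_c^\infty(\mathbb R^{3k})$, $\varphi(q,p)=a(q)b(p)$ and $A=a(X)b(P)$. Then $[H_N,A]$, defined on $H^2(\mathbb R^{3N})$, extends to a bounded operator on $L^2$, and*
$$
\Big\langle\frac i\hbar[H_N,A]\Big\rangle_\psi=\int L\varphi\;\mu^{(k+1)}_\psi+o(1). \tag{5}
$$

*Proof.* The operator $A$ preserves $H^2$. The Laplacian commutes with $b(P)$, so
$$
\frac i\hbar\Big[-\frac{\hbar^2}2\Delta,A\Big]=\sum_{j=1}^k\nabla_ja(X)\cdot P_j\,b(P)-\frac{i\hbar}2(\Delta a)(X)\,b(P).
$$
All terms on the right are bounded, and the last has norm $O(\hbar)$.

Write $b(p)=\int e^{i\eta\cdot p}d\nu(\eta)$, where $\nu$ has a Schwartz density. The potential commutes with $a(X)$, so
$$
\frac i\hbar[U,A]=-i\,a(X)\int\frac{U(x+\hbar\eta,y)-U(x,y)}\hbar\,e^{i\eta\cdot P}\,d\nu(\eta).
$$
Because $V$ is even,
$$
\nabla_jU=\frac1N\sum_{l\ne j}\nabla V(x_j-x_l). \tag{6}
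$$
Let $\omega\le2\|\nabla V\|_\infty$ be the modulus of continuity of $\nabla V$. By (6) and the mean value theorem, the difference quotient differs from $\sum_{j\le k}\eta_j\cdot\nabla_jU$ by at most $k|\eta|\,\omega(2\hbar|\eta|)$, everywhere on $\mathbb R^{3N}$. The integral of this error against $d|\nu|$ tends to zero. Since $\int i\eta_je^{i\eta\cdot P}d\nu=(\nabla_jb)(P)$, we obtain, in operator norm,
$$
\frac i\hbar[U,A]=-\sum_{j=1}^ka(X)\,\nabla_jU\cdot(\nabla_jb)(P)+o(1).
$$

Insert (6) and take expectations. The terms with $l\le k$ contribute $O(1/N)$. The $N-k$ terms with $l>k$ have equal expectations, by antisymmetry of $\psi$. Hence
$$
\Big\langle\frac i\hbar[H_N,A]\Big\rangle_\psi=\sum_{j=1}^k\Big\langle\nabla_ja(X)\cdot P_j\,b(P)-a(X)\nabla V(X_j-X_{k+1})\cdot(\nabla_jb)(P)\Big\rangle_\psi+o(1).
$$
Lemma 3, with $k+1$ in place of $k$, applies to each term. Indeed, the position factors are bounded and uniformly continuous, and each momentum factor is the Fourier transform of a Schwartz density in $(\eta_1,\dots,\eta_k)$ times a Dirac mass at $\eta_{k+1}=0$. This gives (5). ∎

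### 2.4. Conclusion

**Step 1: the approximate equation.** For $A$ as in Lemma 4, Heisenberg's equation reads
$$
\langle A\rangle_t-\langle A\rangle_s=\int_s^t\Big\langle\frac i\hbar[H_N,A]\Big\rangle_\tau\,d\tau. \tag{7}
$$
It holds for $\psi_N\in H^2=D(H_N)$ by differentiation. It extends to all $\psi_N$ by density, because the commutator is bounded. Apply Lemma 3 on the left and Lemma 4 on the right. For fixed $s,t$ and every product $\varphi=a(q)b(p)$ of test functions, we get
$$
\int\varphi\,\mu^{(k)}_{N,t}-\int\varphi\,\mu^{(k)}_{N,s}=\int_s^t\!\!\int L\varphi\;\mu^{(k+1)}_{N,\tau}\,d\tau+o(1). \tag{8}
$$

**Step 2: tightness.** Fix a radial $\chi\in C_c^\infty(\mathbb R^3;[0,1])$, supported in the unit ball and equal to $1$ near $0$. Take $k=1$ and
$$
\varphi_R(q,p)=\chi(q/R^2)\,\chi(p/R).
$$
Since $|p|\le R$ on the support of $\varphi_R$, we have $\|L\varphi_R\|_\infty\le C/R$. So (8) gives
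$$
\limsup_{N\to\infty}\int(1-\varphi_R)\,\mu^{(1)}_{N,t}\le\sup_N\int(1-\varphi_R)\,\mu^{(1)}_{N,0}+\frac{Ct}R .
$$
The right side tends to zero as $R\to\infty$. Thus $(\mu^{(1)}_{N,t})_N$ is tight for each $t$. So is $(\mu^{(k)}_{N,t})_N$, since all its one-particle marginals equal $\mu^{(1)}_{N,t}$.

**Step 3: the subsequence.** By the Dunford–Pettis theorem, a tight and uniformly bounded sequence of probability densities has a subsequence converging weakly in $L^1$. A diagonal argument gives one subsequence along which $\mu^{(k)}_{N,s}$ converges weakly for all $k$ and all rational $s\ge0$. For arbitrary $t\ge0$, (8) gives
$$
\limsup_{N\to\infty}\Big|\int\varphi\,\big(\mu^{(k)}_{N,t}-\mu^{(k)}_{N,s}\big)\Big|\le\|L\varphi\|_\infty|t-s|.
$$
Letting $s\to t$ through the rationals, we see that $\int\varphi\,\mu^{(k)}_{N,t}$ is Cauchy along the subsequence, for every product $\varphi$. Hence all weak limit points of $\mu^{(k)}_{N,t}$ along the subsequence coincide. By compactness, $\mu^{(k)}_{N,t}$ converges along it, weakly in $L^1$, to some $\mu^{(k)}_t$.

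**Step 4: the limit.** Since $L\varphi$ is bounded, weak convergence and dominated convergence in $\tau$ turn (8) into
$$
\int\varphi\,\mu^{(k)}_t-\int\varphi\,\mu^{(k)}_0=\int_0^t\!\!\int L\varphi\;\mu^{(k+1)}_\tau\,d\tau. \tag{9}
$$
Sums of products are dense in $C_c^\infty(\mathbb R^{6k})$, so (9) holds for every test function. Weak $L^1$ convergence preserves marginals, so the transport terms in (9) may be integrated against $\mu^{(k)}_\tau$. Therefore (9) is the weak form of (1), with its initial condition, for $m^{(k)}_t=(2\pi)^{3k}\mu^{(k)}_t$. This proves Theorem 1. ∎

**Remark.** Under the hypotheses of [1] on $f$ and $V$, all position factors above are Lipschitz. Then (4) is at most $C\sqrt\hbar\,(1+|\eta|)$, and $\omega(r)\le Cr$. The error in (8) is therefore at most $C_\varphi(1+|t-s|)\sqrt\hbar$, with no loss in the exponent.

## 3. Factorized data

This section and the next are not needed for Theorem 1. Both use the following two facts.

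**(M) Marginals.** Take $k=1$ in (3), first with $\eta=0$ and then with $a=1$. This shows that, under $\mu^{(1)}_\psi$, the variable $q$ has the law of $X_1-\sqrt\hbar\,Y$ and the variable $p$ has the law of $P_1-\sqrt\hbar\,Y'$. Here $X_1$ and $P_1$ have their distributions in the state $\psi$. The variables $Y$ and $Y'$ are independent of them and have densities $|f|^2$ and $|\hat f|^2$, where $\hat f$ is the unitary Fourier transform. In particular, if $f\in H^1$, then (2) implies $\sup_N\|P_1\psi_N\|<\infty$.

**(C) Continuity equation.** If $\psi_N\in H^1$ and $g$ is real, bounded and Lipschitz, then $\frac d{dt}\langle g(X_1)\rangle_t=\operatorname{Re}\langle\nabla g(X_1)\psi_{N,t},P_1\psi_{N,t}\rangle$. With $K=\sup_{N,t}\|P_1\psi_{N,t}\|$, it follows that
$$
|\langle g(X_1)\rangle_t-\langle g(X_1)\rangle_0|\le K\int_0^t\|\nabla g(X_1)\psi_{N,s}\|\,ds .
$$

**Corollary 5** (compare [1, Corollary 1.1]). *Assume the hypotheses of [1, Theorem 1.1]. Suppose that $\mu^{(k)}_{N,0}\rightharpoonup\mu_0^{\otimes k}$ for all $k$ and, as in [1], that the hierarchy has only one solution with these data. Let $\mu_t$ solve the Vlasov equation with initial value $\mu_0$.*

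*Then $\mu^{(k)}_{N,t}\rightharpoonup\mu_t^{\otimes k}$ in $L^1$ along the full sequence. If the Wasserstein distance $W_1(\mu^{(1)}_{N,t},\mu_t)$ tends to zero for $t=0$, then it does so for every $t\ge0$.*

*Proof.* The powers $\mu_t^{\otimes k}$ solve (9). Theorem 1, whose proof applies to any subsequence, then gives the first claim.

Convergence in $W_1$ is equivalent to narrow convergence together with uniform integrability of $|z|$ [15, Theorem 7.12]. By (M), conservation of energy and $|U|\le N\|V\|_\infty$, we have $K<\infty$. So the second moments of $p$ are bounded.

For $q$, put $g_R(x)=(|x|-R)_+$, apply (C) to $\min(g_R,M)$, and let $M\to\infty$. The case $R=0$ gives $\langle|X_1|\rangle_t\le C(1+t)$. Markov's inequality then gives
$$
\langle g_R(X_1)\rangle_t\le\langle g_R(X_1)\rangle_0+C_tR^{-1/2}.
$$
By (M), $\langle g_R(X_1)\rangle_t=\int g_R(q)\,\mu^{(1)}_{N,t}+O(\sqrt\hbar)$. Hence uniform integrability of $|q|$ passes from time $0$ to time $t$. ∎

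The hypothesis on $W_1$ at $t=0$ is not stated in [1], but it is the case $t=0$ of the conclusion there. It does not follow from $L^1$ convergence and a first-moment bound: moving mass $1/N$ to distance $N$ is small in $L^1$ but not in $W_1$.

## 4. The Coulomb potential

Put $v_\delta(x)=\chi(x/\delta)/|x|$. For $V=\kappa/|x|$, the regular part $V-\kappa v_\delta$ satisfies the hypotheses of Theorem 1. We show that, by the Pauli bound, the singular part contributes only $O(\delta)$.

### 4.1. A one-particle estimate

Trace-norm bounds for commutators with singular potentials appear in [14, 16]. The one we need has a direct proof.

**Lemma 6.** *Let $b\in C_c^\infty(\mathbb R^3)$ and $0<\hbar\le\delta$. Then, on $L^2(\mathbb R^3)$,*
$$
\|[v_\delta,b(P)]\|_{\rm tr}\le C_b\,\delta\,\hbar^{-2}.
$$

*Proof.* Write $v=v_\delta$. Choose a real $\tilde b\in C_c^\infty$ with $b=b\tilde b$. Let $g(w)=(2\pi)^{-3}\int b(p)e^{ip\cdot w}dp$ and $g_u(x)=\hbar^{-3/2}g((x-u)/\hbar)$. Define $\tilde g$ and $\tilde g_u$ from $\tilde b$ in the same way. Composing the kernels of $b(P)$ and $\tilde b(P)$ gives
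$$
b(P)(x,x')=\hbar^{-3}\int g_u(x)\,\overline{\tilde g_u(x')}\,du.
$$
Multiply by $v(x)-v(x')=(v(x)-v(u))-(v(x')-v(u))$. This expresses the commutator as an integral of rank-one operators, so
$$
\|[v,b(P)]\|_{\rm tr}\le C\hbar^{-3}\int\big(\|(v-v(u))g_u\|_2+\|(v-v(u))\tilde g_u\|_2\big)\,du. \tag{10}
$$

We have
$$
|v(x)-v(u)|\le C\,\frac{|x-u|}{|x||u|}\,\mathbf 1_{\min(|x|,|u|)\le\delta}.
$$
To see this, assume $|x|\le|u|$ and write
$$
v(x)-v(u)=\chi(x/\delta)\Big(\frac1{|x|}-\frac1{|u|}\Big)+\frac{\chi(x/\delta)-\chi(u/\delta)}{|u|}.
$$
Both terms vanish unless $|x|\le\delta$, and in that case the last numerator is at most $C|x-u|/\delta\le C|x-u|/|x|$ in absolute value.

Put $x=u+\hbar w$. Since $\hbar\le\delta$, the indicator vanishes unless $1+|u|/\delta\le2+|w|$. Therefore
$$
\|(v-v(u))g_u\|_2^2\le\frac{C\hbar^2}{|u|^4(1+|u|/\delta)^4}\int\frac{|u|^2}{|u+\hbar w|^2}\,(2+|w|)^6|g(w)|^2\,dw.
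$$
The fraction inside the integral is at most $2+2|w|^2|w+u/\hbar|^{-2}$. Since $g$ is a Schwartz function and $|\cdot|^{-2}\in L^1+L^\infty$ on $\mathbb R^3$, the integral is bounded uniformly in $u$ and $\hbar$. Hence
$$
\int\|(v-v(u))g_u\|_2\,du\le C\hbar\int\frac{du}{|u|^2(1+|u|/\delta)^2}=4\pi C\hbar\delta.
$$
The same holds for $\tilde g$, and (10) gives the claim. ∎

### 4.2. Proof of Theorem 2

The last sentence of the theorem follows from (M). By Kato's theorem, $H_N$ is self-adjoint on $H^2$, with form domain $H^1$.

**Kinetic energy and tightness.** We use the argument of Lévy-Leblond [17]. For $\varepsilon>0$, the negative spectrum of $-\varepsilon\hbar^2\Delta-|x|^{-1}$ on $\mathbb R^3$ consists of the eigenvalues $-(4\varepsilon\hbar^2n^2)^{-1}$, $n\ge1$, with multiplicities $n^2$. The lowest $N-1$ eigenvalues lie in the first $CN^{1/3}$ levels, so their sum is at least $-CN/\varepsilon$. Freeze $x_2$ and use antisymmetry in the other $N-1$ variables. This gives
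$$
\langle|X_1-X_2|^{-1}\rangle_\psi\le\varepsilon\|P_1\psi\|^2+C/\varepsilon.
$$
With $\varepsilon$ small, it follows that
$$
\tfrac14\|P_1\psi\|^2-C\le N^{-1}\langle H_N\rangle_\psi\le\|P_1\psi\|^2+C.
$$
Conservation of energy yields $K<\infty$, so the laws of $P_1$ are tight. The laws of $X_1$ are tight at time $0$ by (M), and at time $t$ by (C) with $g=\chi(\cdot/R)$. By (M) again, $(\mu^{(1)}_{N,t})_N$ is tight. This replaces Step 2 of §2.4.

**The approximate equation.** Take $\varphi=\prod_{j\le k}a_j(q_j)b_j(p_j)$ with $a_j,b_j\in C_c^\infty(\mathbb R^3)$, and let $A=\prod_{j\le k}a_j(X_j)b_j(P_j)$. We claim that (5) holds uniformly over states with $\|P_1\psi\|\le K$, the commutator being understood as a quadratic form on $H^1$. Lemma 4 gives (5) for the potential $V-\kappa v_\delta$. It remains to estimate what $v_\delta$ adds to each side.

For the right side, symmetry and the Pauli bound give $m^{(k+1)}(z_1,\dots,z_{k+1})\le m^{(1)}(z_{k+1})$ in every state. Integrating first in $z_1,\dots,z_k$, we obtain
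$$
\int|\nabla v_\delta(q_j-q_{k+1})|\,|\nabla_{p_j}\varphi|\;\mu^{(k+1)}_\psi\le C\|\varphi\|_{C^1}\|\nabla v_\delta\|_{L^1}\le C'\|\varphi\|_{C^1}\,\delta. \tag{11}
$$
This holds for every test function, with constants depending only on $k$ and its support.

The left side gains the term
$$
\frac{i\kappa}{N\hbar}\sum_{j\le k}\ \sum_{l>j}\big\langle[v_\delta(X_j-X_l),A]\big\rangle_\psi . \tag{12}
$$
Hardy's inequality gives $\|v_\delta(X_j-X_l)\psi\|\le2K/\hbar$. So the terms with $l\le k$ contribute $O(N^{-1}\hbar^{-2})=O(\hbar)$.

For $l>k$, freeze $x_l$. This leaves an antisymmetric function $\Phi$ of $N-1$ variables. The commutator acts on it as $B\otimes A'$, where
$$
B=a_j(X_j)\,[v_\delta(X_j-x_l),b_j(P_j)]
$$
acts on particle $j$, and $A'$ is the product of the other factors of $A$. By Lemma 6 and translation invariance, $\|B\|_{\rm tr}\le C\delta\hbar^{-2}$ for $\hbar\le\delta$, uniformly in $x_l$. For a rank-one operator in place of $B$, the Pauli bound gives
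$$
\big|\langle\Phi,(|g\rangle\langle\tilde g|\otimes A')\Phi\rangle\big|\le\frac{\|A'\|\,\|c(g)\Phi\|\,\|c(\tilde g)\Phi\|}{N-1}\le\frac{\|A'\|\,\|g\|_2\|\tilde g\|_2}{N-1}\|\Phi\|^2 .
$$
Sum over the singular value decomposition of $B$ and integrate in $x_l$. Each expectation in (12) with $l>k$ is then at most $C\delta\hbar^{-2}/N$ in absolute value. There are at most $kN$ of them, so together they contribute at most $C\delta/(N\hbar^3)=C\delta$.

Letting $N\to\infty$ and then $\delta\to0$ proves the claim. By Hardy's inequality, (7) extends from $H^2$ to $H^1$ data. Hence (8) holds for these products $\varphi$, whose span is dense in $C_c^\infty(\mathbb R^{6k})$.

**The limit.** Estimate (11) passes to weak $L^1$ limits, by truncating the integrand and using monotone convergence. In particular, the interaction term of (1) is a well-defined distribution. Splitting $V=(V-\kappa v_\delta)+\kappa v_\delta$ and using (11), we obtain two facts:

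- The integrals $\int L\varphi\,\mu^{(k+1)}_{N,\tau}$ are bounded by $C\|\varphi\|_{C^1}$, uniformly in $N$ and $\tau$, for $\varphi$ supported in a fixed compact set.
- They converge to $\int L\varphi\,\mu^{(k+1)}_\tau$ whenever $\mu^{(k+1)}_{N,\tau}\rightharpoonup\mu^{(k+1)}_\tau$ in $L^1$.

These are the only consequences of the boundedness of $L\varphi$ used in Steps 3 and 4 of §2.4. Those steps now complete the proof. ∎

## References

[1] L. Chen, J. Lee, M. Liew, Combined mean-field and semiclassical limits of large fermionic systems, *J. Stat. Phys.* 182 (2021), 24. arXiv:1910.09892.

[2] H. Narnhofer, G. L. Sewell, Vlasov hydrodynamics of a quantum mechanical model, *Comm. Math. Phys.* 79 (1981), 9–24.

[3] H. Spohn, On the Vlasov hierarchy, *Math. Methods Appl. Sci.* 3 (1981), 445–455.

[4] S. Fournais, M. Lewin, J. P. Solovej, The semi-classical limit of large fermionic systems, *Calc. Var. Partial Differential Equations* 57 (2018), 105.

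[5] F. Golse, T. Paul, The Schrödinger equation in the mean-field and semiclassical regime, *Arch. Ration. Mech. Anal.* 223 (2017), 57–94.

[6] L. Chen, J. Lee, Y. Li, M. Liew, A mixed-norm estimate of the two-particle reduced density matrix of many-body Schrödinger dynamics for deriving the Vlasov equation, arXiv:2205.04513.

[7] H. Chen, L. Chen, J. Lee, Z. Sun, Derivation of Vlasov equations for multi-species fermions, arXiv:2312.01075.

[8] L. Chen, S. Stegmüller, From many-body Schrödinger dynamics to magnetic Vlasov equation, arXiv:2611.10583.

[9] P. Gérard, Mesures semi-classiques et ondes de Bloch, *Séminaire Équations aux Dérivées Partielles* 1990–1991, École Polytechnique, exposé XVI.

[10] P.-L. Lions, T. Paul, Sur les mesures de Wigner, *Rev. Mat. Iberoamericana* 9 (1993), 553–618.

[11] L. Chen, J. Lee, M. Liew, Convergence towards the Vlasov–Poisson equation from the $N$-fermionic Schrödinger equation, arXiv:2104.05465.

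[12] J. J. Chong, L. Lafleche, C. Saffirio, From many-body quantum dynamics to the Hartree–Fock and Vlasov equations with singular potentials, arXiv:2103.10946.

[13] F. Golse, T. Paul, Mean-field and classical limit for the $N$-body quantum dynamics with Coulomb interaction, arXiv:1912.06750.

[14] M. Porta, S. Rademacher, C. Saffirio, B. Schlein, Mean field evolution of fermions with Coulomb interaction, *J. Stat. Phys.* 166 (2017), 1345–1364.

[15] C. Villani, *Topics in Optimal Transportation*, American Mathematical Society, 2003.

[16] L. Lafleche, C. Saffirio, Strong semiclassical limits from Hartree and Hartree–Fock to Vlasov–Poisson equations, *Anal. PDE* 16 (2023), 891–926.

[17] J.-M. Lévy-Leblond, Nonsaturation of gravitational forces, *J. Math. Phys.* 10 (1969), 806–812.
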